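# Matrix models with hard walls: the exact free energy for every β

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ expansion of the convergent $\beta$-eigenvalue integral, including all constants of integration. The result holds for every $\beta>0$, any number of cuts, and any off-critical pattern of hard and soft edges. For a class of potentials containing all nonconstant polynomials, we prove that each term of positive order in $1/N$ is obtained from the corresponding resolvent by the period operator $H$, with no additive correction. We find the term of order one in closed form for all analytic potentials.

---

Chekhov [1] extended the diagrammatic solution of the Hermitian one-matrix model [2] to eigenvalues confined by hard walls. He expressed the free energy of genus $h\ge2$ as $H\cdot W_h/(2h-2)$ and integrated the genus-one term. That derivation is formal and concerns $\beta=2$. The loop equations leave an arbitrary function of the occupation numbers, which is fixed in [1] by postulating locality. The consistency conditions at the walls are left there without proof for $h\ge2$. Formal solutions for general $\beta$ were later given without walls [3], and at low orders for one cut with a wall [4]. The $\beta=2$ recursion with hard edges was developed further in [5].

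Borot and Guionnet [6] proved that the convergent integral has an expansion to all orders. They point out [6, Sec. 1.5] that the absolute comparison of its coefficients with the free energies of the recursion was known only for $\beta=2$ and one cut, by work of Marchal. For $\beta=2$, the term of order one is known explicitly for one cut with hard edges [7] and for several cuts with soft edges [8, 9]. Shcherbina [10] reached that order for general $\beta$ and soft edges by operator methods. On the formal side, Kidwai and Osuga [11] computed the refined free energies of the Weber and Whittaker curves, and the preprint [12] treats Argyres–Douglas curves. The method of [11] does not extend to the Legendre curve, which describes two hard walls.

Here we carry out the absolute comparison at all orders, for all $\beta$, all numbers of cuts and all edge patterns (Theorem 1). We also compute the term of order one with its constant (Theorem 2). The conditions left open in [1] follow.

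In Sec. 1, we state the results we use and show that the free energy becomes additive when the cuts are pulled apart. Decoupling the cuts at fixed density is an idea of [6, 10], and transport of the density appears in [13]. In Sec. 2, we continue the resolvents to the second sheets and identify their periods; related properties of the refined recursion are studied in [11, 14]. In Sec. 3, we prove Theorem 1. The use of Voros coefficients there comes from [15, 11], and two hard walls require an additional two-scale analysis. The term of order one is treated separately in Sec. 4.

## 1. Eigenvalue integrals and loop equations

### 1.1 The integral and its expansion

Put $\theta=\beta/2$, $p=1/\theta$ and $q=1-p$. For disjoint compact intervals $E_1,\dots,E_n$ and a potential $V$ real-analytic near each of them, let

$$Z=\prod_{i=1}^n\frac1{N_i!}\int_{E_1^{N_1}\times\dots\times E_n^{N_n}}\prod_{j<l}|\lambda_j-\lambda_l|^{2\theta}\prod_{j=1}^N e^{-\theta V(\lambda_j)/\hbar}d\lambda_j. \tag{1}$$

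The $n$ occupation numbers $S_i=\hbar N_i$ are independent variables.

We assume throughout that the configuration is *regular*, in the following sense. The equilibrium density $\rho$ has mass $S_i$ on one interval $D_i\subset E_i$, and the effective potential is strictly larger on $E_i\setminus D_i$. Its Stieltjes transform $W^{(0)}$ satisfies

$$y:=V'-2W^{(0)}=M(x)\prod_e(x-e)^{\alpha_e},\qquad \rho=|y|/2\pi. \tag{2}$$

Here $M$ is holomorphic and nonzero near $D=\bigcup D_i$, and $e$ runs over the $2n$ endpoints. We have $\alpha_e=\frac12$ at the $s$ soft edges and $\alpha_e=-\frac12$ at the $t$ hard walls, which we denote by $a$.

Conversely, a density of this form determines $V$ near $D$, up to a constant on each cut. It is regular if $E_i$ is a small enlargement of $D_i$ at the soft ends.

The symbol $\oint$ includes the factor $1/2\pi i$ and encircles $D$, while $\oint_i$ encircles $D_i$. The resolvents are

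$$W(x_1,\dots,x_m)=\hbar^{2-m}\theta^{m-1}\Big\langle\prod_{l=1}^m\sum_j\frac1{x_l-\lambda_j}\Big\rangle_{\rm conn},\qquad W(\emptyset)=p\hbar^2\log Z .$$

**The known expansion.** By [6, Theorems 1.3 and 1.4], there are asymptotic expansions $W\simeq\sum_{k\ge0}\hbar^kW^{(k)}$ for $m\ge1$, with coefficients holomorphic off $D$, and

$$\log Z\simeq\theta\sum_{k\ge0}\hbar^{k-2}F_k-\Big[(\theta-1)N+\frac{(s+3t)(\theta+p-3)}{24}\Big]\log\hbar . \tag{3}$$

The $F_k$ are smooth in $S$, and

$$F_0=\iint\log|x-x'|\,\rho\rho-\int V\rho,\qquad F_1=q\int\rho\log\rho+c(\theta)\sum_i S_i .$$

These theorems are stated near the optimal $S$. This is no restriction, since adding constants to $V$ on the $E_i$ makes any $S$ optimal.

The expansions are uniform on compact regular families. This includes moving walls: an affine change of variable on each $E_i$ turns their motion into an analytic two-body interaction on a fixed domain, which is the setting of [16].

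Since $Z$ is unchanged when $\hbar$, $V$ and $S$ are scaled together, $F_k$ is homogeneous of degree $2-k$ in $(V,S)$ for $k\ge3$. Likewise $W^{(k)}(x)$ has degree $1-k$, and so does $\partial F_k/\partial S_i$ for $k\ge2$.

### 1.2 Loop equations

For $I=\{x_1,\dots,x_m\}$, set

$$\mathcal L(x,I)=\sum_{J\subset I}W(x,J)W(x,I\setminus J)+p\hbar^2W(x,x,I)+(q\hbar\partial_x-V'(x))W(x,I)+\sum_j\frac{W(x,I\setminus x_j)}{(x-x_j)^2}. \tag{4}$$

Integration by parts in (1) shows that $\mathcal L$ is holomorphic in $x$ near $D$, order by order, except for simple poles at the walls. Its residues there are $\partial_aW(I)$. For $(k,I)\ne(0,\emptyset)$ we write

$$\mathcal L^{(k)}(x,I)=Q^{(k)}(x,I)-y(x)W^{(k)}(x,I).$$

The term $Q^{(k)}$ contains only resolvents for which the order plus the number of arguments is smaller.

**Uniqueness.** Suppose that $f$ is holomorphic off $D$, is $O(x^{-2})$ at infinity, and has $\oint_if=0$ for all $i$. Suppose also that $yf$ is holomorphic near $D$ except for simple poles at the walls. Put $\sigma=\prod_e(x-e)^{1/2}$. Then $\sigma f$ is a polynomial of degree at most $n-2$. So $f\,dx$ is a holomorphic differential with zero $A$-periods, and $f=0$.

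The loop equations and their linearizations therefore have unique solutions with given periods.

### 1.3 Deformations at fixed occupation numbers

At fixed $S$, a variation of the potential and the walls gives

$$\delta W(I)=-\oint\delta V(x)W(x,I)\,dx+\sum_a\delta a\operatorname*{res}_{x=a}\mathcal L(x,I). \tag{5}$$

Since the masses are fixed, $\delta y$ has a primitive near each cut which changes sign across the cut. Write this primitive as $-vy$. By (2), $v$ is holomorphic near $D$ and $v(e)=\delta e$. Thus $\delta\rho=-(v\rho)'$, so the density is transported by the vector field $v$.

Up to a constant on each cut, $\delta V=-vy+2\int_\infty^x\delta W^{(0)}$. For $k\ge1$, the constants and the last term contribute nothing to (5). Hence

$$\delta W^{(k)}(I)=\oint v\,\big(yW^{(k)}+\mathcal L^{(k)}\big)\,dx=\oint v(x)\,Q^{(k)}(x,I)\,dx. \tag{6}$$

For $I=\emptyset$, the left side is $\delta F_k$.

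Any two configurations with the same $S$ and the same edge pattern are joined by such deformations. One first moves the cuts affinely and then interpolates the densities linearly.

### 1.4 Separating the cuts

Take $n$ one-cut configurations with densities $\rho_i=|y_i|/2\pi$ and coefficients $F_{k,i}$. Translate the $i$th density by $i/\varepsilon$, where $i$ is the index of the cut, and consider the resulting $n$-cut configuration. We prove that

$$\lim_{\varepsilon\to0}F_k(\varepsilon)=\sum_iF_{k,i},\qquad k\ge2. \tag{7}$$

**The resolvents.** Write $W^{(k)}(x,I)=\sum_if_i(x-i/\varepsilon)$, where $f_i=O(x^{-2})$ is holomorphic off $D_i$. Let $\sigma_i$ be the square root belonging to $D_i$ alone. The loop equation and Cauchy's formula give

$$f_i(x)=\frac1{\sigma_i(x)}\oint_i\frac{\sigma_i(\xi)}{x-\xi}\Big[\frac{Q^{(k)}(\xi+i/\varepsilon,I)}{y_i(\xi)}-\sum_{j\ne i}f_j\Big(\xi+\frac{i-j}\varepsilon\Big)\Big]d\xi .$$

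The operator coupling different cuts is holomorphic in $\varepsilon$, is $O(\varepsilon^2)$, and is the same at every order. By induction, the Neumann series shows that all resolvents are holomorphic on one disc $|\varepsilon|\le\varepsilon_0$. At $\varepsilon=0$ they reduce to the one-cut resolvents.

**The free energy.** Let $\nu_i=\sum_{\lambda_j\in E_i}\delta_{\lambda_j}-\rho_i/\hbar$. Averaging in the product of the one-cut models, define

$$R(\varepsilon)=\Big\langle\exp\theta\sum_{i\ne j}\iint\log\Big(1+\varepsilon\frac{x-x'}{i-j}\Big)d\nu_i(x)\,d\nu_j(x')\Big\rangle .$$

For real $\varepsilon>0$, the potential on the $i$th cut is the one-cut potential plus $2\sum_{j\ne i}\int\log|x-x'|\rho_j$. Completing the square in (1) therefore gives

$$\log R\simeq\theta\sum_{k\ge2}\hbar^{k-2}\Big(F_k(\varepsilon)-\sum_iF_{k,i}\Big).$$

The derivative $\partial_\varepsilon\log R$ is a contour integral of one- and two-point resolvents. So the coefficients in $R\simeq\sum_l\hbar^lR_l(\varepsilon)$ extend holomorphically to the disc.

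Next we bound $R$. Let $f$ be real on the real axis and holomorphic on a fixed neighbourhood of $E_i$, with supremum $\|f\|$. Then

$$\langle e^{\nu_i(f)}\rangle\le e^{C(1+\|f\|^2)} .$$

If $\hbar\|f\|$ is small, this holds because $\langle\nu_i(f)\rangle=O(\|f\|)$ and, by uniformity of the expansion, the variance in the tilted models is $O(\|f\|^2)$. Otherwise it follows from $|\nu_i(f)|\le2N\|f\|$.

Consequently $\langle\exp(c\,\nu_i(f)^2/\|f\|^2)\rangle\le C$ for some $c>0$. Expand the logarithm in $R$ as $\sum c_{lm}x^lx'^m$, where $\sum|c_{lm}|\,\|x^l\|\,\|x^m\|=O(\varepsilon)$. After decreasing $\varepsilon_0$, Jensen's inequality bounds $R$ on the complex disc, uniformly in $\hbar$.

Thus $R-\sum_{l<K}\hbar^lR_l$ is bounded on the disc and is $O(\hbar^K)$ on $[\varepsilon_0/4,\varepsilon_0/2]$. By the two-constants theorem it is $O(\hbar^{cK})$ at $\varepsilon=0$, with $c>0$ independent of $K$. Since $R(0)=1$ and $K$ is arbitrary, $R_l(0)=\delta_{l,0}$. This proves (7) for rational ratios $S_i/S_j$, and continuity gives the general case.

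## 2. Second sheets and derivatives in the occupation numbers

Call a regular configuration *admissible* if, from each cut, $V'$ continues holomorphically to $\mathbb C\setminus\mathbb R$ and satisfies

$$V'=cx^d(1+O(1/x))$$

in closed sectors away from $\mathbb R$. The real number $c\ne0$ and the integer $d\ge0$ may depend on the cut. Every nonconstant polynomial potential qualifies.

### 2.1 Continuation of the resolvents

Along each $D_i$, glue crosswise to the physical sheet a copy of the domain of the corresponding function $y$, with its zeros removed. Write $x^*$ for the point of this sheet over $x$, so that $y(x^*)=-y(x)$. Since $\mathcal L$ has no jump across the cut,

$$W^{(k)}(x^*,I)=-W^{(k)}(x,I)+\frac{Q^{(k)}(x,I)-Q^{(k)}(x^*,I)}{y(x)}. \tag{8}$$

In particular,

$$W^{(1)}(x^*)=-W^{(1)}(x)-q\frac{y'}y,\qquad W^{(0)}(x^*,z)=-W^{(0)}(x,z)-\frac1{(x-z)^2}. \tag{9}$$

Formula (8) continues all the $m$-point resolvents, by induction on $k+m$ and on the number of continued arguments. The loop equations persist, with possible poles when $x$ lies under some $x_j$. Indeed, once these poles and those at the walls are cleared, holomorphy near $D$ is the vanishing of contour integrals that are analytic in $I$.

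**Poles and residues.** The resolvents are regular on the diagonals of the physical sheet, hence on the entire diagonals. They have poles only where two arguments are distinct points with the same projection.

The function $W^{(k)}(x^*,z,I)$ has no residue in $z$ at $z=x$. This follows inductively from (8), because the only explicit singularity in (4) is a double pole whose coefficient does not depend on $z$. Moving $x$ through the cut exchanges the sheets of the two arguments. Therefore also

$$\operatorname*{res}_{z=x^*}W^{(k)}(x,z,I)=0. \tag{10}$$

**Decay.** Let $B_i$ be a path that comes from infinity in the physical upper half-plane, crosses the interior of $D_i$, and leaves through the lower half-plane of the second sheet. We take its projection to be simple, symmetric under conjugation, free of zeros of $y$, and eventually a nonhorizontal ray.

Put $[x]=1+|x|$. On a narrow conical neighbourhood $U$ of the projection, $|y|\ge c>0$ and $|y'/y|\le C/[x]$.

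Let each argument lie over $U$, on the physical or the $i$th sheet, or else be physical and away from $D$. Suppose that pairs of arguments stay at distance at least $c([x_j]+[x_l])$ from the poles. With $\Lambda=\max_j[x_j]$, we have

$$W^{(1)}(x)=O([x]^{-1}),\qquad W^{(0)}(x_1,x_2)=O(\Lambda^{-2}),$$
$$W^{(k)}(x_1,\dots,x_m)=O\Big(\Lambda^{-1}\prod_j[x_j]^{-1}\Big)\quad\text{for }k+m\ge3. \tag{11}$$

To see this, start from the physical sheet, where all these resolvents are $O(\prod_j[x_j]^{-2})$. The first two bounds follow from (9). The factor $(x-x_j)^{-2}$ obeys the second bound, and a derivative gains $1/[x]$ by Cauchy's estimate. By induction, every term of $Q^{(k)}$ then obeys the third bound, and (8) transfers it to $W^{(k)}$ for separated arguments. The maximum principle extends it to the diagonals. Near the crossing point one uses $W=(Q-\mathcal L)/y$ and estimates $\mathcal L$ on a circuit around the cut.

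The last bound in (11) is integrable on $B_i^m$, since $\Lambda^{-1}\le\prod_j[x_j]^{-1/m}$. Its constants depend only on the bounds for $y$ and for the physical resolvents over $U$ and around $D_i$.

### 2.2 Periods

We prove that

$$\frac{\partial W(I)}{\partial S_i}=\int_{B_i}W(I,z)\,dz,\qquad I\ne\emptyset, \tag{12}$$

where $V$ and the walls are held fixed.

Call the right side $T(I)$. By (10), the path can be moved across the poles, so $T$ is holomorphic for all physical arguments. By (9) and (11), $T^{(0)}(x)=1/x+O(x^{-2})$. All other coefficients are $O(x^{-2}\log|x|)$ in each variable, and hence $O(x^{-2})$.

The periods of $T$ around $D_j$, $j\ne i$, vanish because $B_i$ stays away from these cuts. The period around $D_i$ is then determined at infinity. So $T$ and $\partial_{S_i}W$ have the same periods.

Now integrate $\mathcal L(x,I,z)$ over $z\in B_i$. The term $W(x,I)/(x-z)^2$ integrates to zero. What remains is the linearization of (4) in the direction $T$. By (10) it has no jump across the projection of $B_i$, so it is holomorphic near $D$ except for simple poles at the walls. Uniqueness gives (12) by induction. The identity extends by continuation to arguments lying on $B_i$.

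**Independence of the path.** Let $\gamma$ be a small loop on a second sheet around a removed zero of $y$. The same argument gives $\int_\gamma W(I,z)\,dz=0$ for $I\ne\emptyset$. Homogeneity and (12) give

$$(1-k)W^{(k)}(z)=-\oint V(x)W^{(k)}(x,z)\,dx+\sum_jS_j\int_{B_j}W^{(k)}(x,z)\,dx .$$

Continue $z$ to $\gamma$ along an arc whose projection avoids the $B_j$, pushing the closed contour ahead of it. Integration over $\gamma$ then annihilates the right side. Thus for $k\ge2$ the convergent integral $\int_{B_i}W^{(k)}(z)\,dz$ does not depend on the choice of $B_i$.

## 3. The free energy at higher orders

**Theorem 1.** *For every $\theta>0$ and every admissible configuration, the coefficients in* (3) *satisfy*

$$\frac{\partial F_k}{\partial S_i}=\int_{B_i}W^{(k)}(x)\,dx,\qquad k\ge2, \tag{13}$$

$$F_k=\frac{H\cdot W^{(k)}}{k-2},\quad k\ge3,\qquad\text{where}\quad H\cdot f=\oint Vf\,dx-\sum_{i=1}^nS_i\int_{B_i}f\,dx. \tag{14}$$

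Formula (14) follows from (13), (5) and Euler's identity. We must therefore show that the defect

$$\Xi_i=\int_{B_i}W^{(k)}dx-\frac{\partial F_k}{\partial S_i}$$

vanishes for $k\ge2$.

### 3.1 Reduction to one cut

**The defect is a deformation invariant.** Consider an admissible deformation at fixed $S$ with $\delta y=O(y)$ at infinity. Then $v$ is holomorphic on $U$ and is $O(x)$.

Take $I=\{z\}$ in (6). Enlarge the contour to a physical contour $\Gamma$ that encloses both $D$ and the projection of $B_i$, running to infinity along the sides of $U$. Crossing the double pole at $x=z$ gives

$$\delta W^{(k)}(z)=\oint_\Gamma v(x)Q^{(k)}(x,z)\,dx-\partial_z\big(v(z)W^{(k)}(z)\big).$$

This identity continues to every $z\in B_i$. Its last term integrates to zero along $B_i$.

For $k\ge2$, (11) gives $Q^{(k)}(x,z)=O([x]^{-2}[z]^{-1}\Lambda^{-1})$, so we may exchange the two integrations. Using (12) and shrinking $\Gamma$ back to $D$, we obtain

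$$\delta\int_{B_i}W^{(k)}dz=\oint v\,\big(y\,\partial_{S_i}W^{(k)}+\partial_{S_i}\mathcal L^{(k)}\big)dx .$$

Differentiating (5) in $S_i$ and repeating the derivation of (6) gives the same expression for $\delta\,\partial_{S_i}F_k$. Hence $\delta\Xi_i=0$.

Affine motions of the cuts satisfy the condition on $\delta y$. To join two densities on the same cuts, interpolate each of them linearly to a third whose degrees $d$ are larger. The condition holds in the interior of each interpolation. At the end where the degree drops, choose the direction of $B_i$ so that the two leading terms are not opposite. The bounds for $y$ are then uniform, and $\Xi_i$ is continuous by dominated convergence.

Therefore $\Xi_i$ depends only on $S$ and the edge pattern.

**Decoupling.** Take the family of Sec. 1.4 and vary $S_i$ by scaling $\rho_i$. Then

$$dF_k=-\oint dV\,W^{(k)}dx+\Big(\int_{B_i}W^{(k)}dx-\Xi_i\Big)dS_i .$$

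Integrate over an interval of values of $S_i$ and let $\varepsilon\to0$. The left side converges by (7). The closed integral converges by Sec. 1.4, since constants in $V$ do not contribute. The integral over $B_i$ converges by (11), which is uniform because $y_i$ does not depend on $\varepsilon$.

So $\Xi_i$ equals the defect $\Xi$ of a one-cut model with the edge types of $D_i$. By homogeneity, $\Xi=\text{const}\cdot S^{1-k}$. It suffices to prove that $\partial_S^3\Xi=0$ in one model of each type.

### 3.2 The three one-cut models

**A difference equation.** Write $\partial=\partial_S$ and $F=\sum_k\hbar^kF_k$. Let $\psi_N(x)=\langle\prod_j(x-\lambda_j)\rangle$. For real $x$ to the right of $E_1$, this insertion changes $V$ by $O(\hbar)$. Taylor's formula for cumulants therefore gives

$$\log\psi_N\simeq\ell_S(x)=\sum_{m\ge1}\frac{\hbar^{m-2}p^{m-1}}{m!}\int_\infty^x\!\cdots\!\int_\infty^xW(x_1,\dots,x_m)\,dx_1\cdots dx_m,$$

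with the first term normalized to be $N\log x+o(1)$. From now on $\psi_N$ means the formal series $e^{\ell_S}$, continued along $B$, and limits are taken coefficientwise. Define

$$h=\lim x\,\psi_N(x)/\psi_{N-1}(x)$$

at the end of $B$. We shall see that this limit exists, locally uniformly in complex $S$.

By (12), $\partial^2$ of an $m$-point resolvent is a double period of the $(m+2)$-point resolvent, to which (11) applies. Dominated convergence and repeated use of (12) then give

$$\partial^2\log h=\frac{\mathcal D}{\partial}\int_B\partial^2W(x)\,dx,\qquad \mathcal D=\frac{(1-e^{-\hbar\partial})(e^{p\hbar\partial}-1)}{p\hbar^2}. \tag{15}$$

In the Selberg cases [17, Ch. 4], the ratio $r(N)=Z_N/Z_{N-1}$ is a product of Gamma functions. Truncating the domain beyond a soft edge causes only exponentially small errors. By (3) and Stirling's series,

$$\log\frac{r(N+p)}{r(N)}\simeq\mathcal DF. \tag{16}$$

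The operator $\mathcal D$ is $\partial^2$ times an invertible series. Comparing (15) with (16), we see that $\partial^3\Xi=0$ follows from

$$h=r(N+p)/r(N). \tag{17}$$

We obtain differential equations for $\psi_N$ by integrating by parts with the vector field $L(\lambda)/(x-\lambda)$. In the three cases below, $L=1$, $\lambda$ and $\lambda(\lambda-1)$.

When the $\psi_N$ are monic orthogonal polynomials, they satisfy $\psi_{N+1}=(x-b_N)\psi_N-h_N\psi_{N-1}$. This identity continues to the second sheet, where it shows recursively that each coefficient of $\psi_N/\psi_{N-1}$ is $O(1/x)$. Hence $h=h_N$ in that case.

**Two soft edges.** For $V=x^2/2$ we get $\hbar\psi''-x\psi'+N\psi=0$. This is Hermite's equation, so $h=\hbar N$. Since $r(N)\propto(p\hbar)^{\theta N}\Gamma(\theta N)$, relation (17) holds.

**One hard wall.** For $V=x$ on $[0,\infty)$ we get $\hbar x\psi''+(p\hbar-x)\psi'+N\psi=0$. This is Laguerre's equation, so $h=\hbar^2N(N-1+p)$. Since

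$$r(N)\propto(p\hbar)^{2\theta N}\,\Gamma(\theta N)\,\Gamma(1+\theta(N-1)),$$

relation (17) holds again.

**Two hard walls.** For $V=0$ on $[0,1]$,

$$Z_N=\prod_{j=0}^{N-1}\frac{\Gamma(1+j\theta)^2\,\Gamma((j+1)\theta)}{\Gamma(\theta)\,\Gamma(2+(N+j-1)\theta)},$$

which gives

$$\frac{r(N+p)}{r(N)}=\frac{N(N+p-1)^2(N+2p-2)}{(2N+2p-2)(2N+2p-3)(2N+3p-2)(2N+3p-3)}. \tag{18}$$

This potential is not admissible, so we take $V=\tau x$ with small $\tau>0$. The defect is independent of $\tau$, and $F$ is smooth at $\tau=0$. It therefore suffices to show that $h$ tends to (18) as $\tau\to0$.

With $m_1=\langle\sum_j\lambda_j\rangle$, the equation is

$$x(x-1)\psi''+\Big[p(2x-1)-\frac\tau\hbar x(x-1)\Big]\psi'-p\tau\partial_\tau\psi+\Big[\frac\tau\hbar\big(N(x-1)+m_1\big)-N(N-1+2p)\Big]\psi=0. \tag{19}$$

At $\tau=0$ this is Jacobi's equation with both parameters equal to $p-1$. On the second sheet $\psi$ then has exponent $\nu=1-N-2p$ at infinity, and

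$$h_N=\frac{N(N+p-1)^2(N+2p-2)}{(2N+2p-1)(2N+2p-2)^2(2N+2p-3)}. \tag{20}$$

This differs from (18) unless $p=1$. The missing factor comes from the scale $x\sim1/\tau$.

**The second scale.** Put $w=1/x$ and $u=\tau x$. On the second sheet write $\hbar\ell=u+\phi$, $X=x\partial_x\phi$ and $Y=\tau\partial_\tau\phi$. Equation (19) becomes

$$(1-w)(X^2+uX+\hbar x\partial_xX-\hbar X)+p\hbar(2-w)X-p\hbar Y+u(S+p\hbar)-S(S-\hbar+2p\hbar)=\tau(S+p\hbar-\hbar m_1). \tag{21}$$

Its leading solution is $X_0=(xy-u)/2$, where $xy=(u-2S-\tau/2)(1-w)^{-1/2}$.

Let $|x|\ge2$ lie in a narrow sector around $-i\mathbb R_+$, and let $\tau$ be small in a narrow sector around $\mathbb R_+$. We claim that every coefficient of $X$ has the form

$$X_k=a_k(w)+b_k(u)+O\Big(\frac{|\tau|^\kappa}{1+|u|}\Big)\quad\text{for every }\kappa<1. \tag{22}$$

Here $a_k$ is holomorphic for $|w|<1$. The function $b_k$ is rational, has no pole on the sphere other than $u=2S$, and vanishes at $u=0$.

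The claim holds for $k=0$, with $b_0=0$. Functions of the form (22) are closed under products, because $wu=\tau$. They are closed under $x\partial_x$ by Cauchy's estimate. They include $1/((1-w)xy)$, which is $O(1/(1+|u|))$, and $u/((1-w)xy)$.

At a fixed point $x_0$, the coefficients of $\ell$ are holomorphic in $\tau$ near zero, so $Y_k(x_0)=O(\tau)$. Integrating $\tau\partial_\tau X_k\,dx/x$ from $x_0$ costs only a factor $\log|\tau|$. Thus (22) implies $Y_k=b_k(u)+O(|\tau|^\kappa)$. Finally, $X_{k+1}$ enters (21) with coefficient $(1-w)xy$. Dividing by this coefficient completes the induction.

Put $b=\sum_k\hbar^kb_k$. Integrating (22) gives, uniformly up to $x=\infty$,

$$\ell(x;\tau)-\ell(x;0)=\log f_N+O(|\tau|^\kappa),\qquad \hbar\log f_N=u+\int_0^ub\,\frac{du}u. \tag{23}$$

Let $\tau\to0$ in (21) at fixed $u$. Then $X\to\hbar\nu+b$ and $Y\to b$. In the variable $\xi=u/\hbar$, the result is Kummer's equation

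$$\xi f_N''+(C-\xi)f_N'-Af_N=0,\qquad A=1-2N-2p,\quad C=2-2N-3p .$$

The ratio $f_N'/f_N=1+b/u$ equals $A/C$ at zero and tends to $1$ at infinity. The series $(C/A)f_N'$ solves the equation with parameters $(A+1,C+1)$. It has the same leading exponential as $f_N$ and equals $1$ at zero, so it is $f_{N-1/2}$. Applying this twice,

$$\lim_{u\to\infty}\frac{f_N}{f_{N-1}}=\frac{A(A+1)}{C(C+1)}=\frac{(2N+2p-1)(2N+2p-2)}{(2N+3p-2)(2N+3p-3)}. \tag{24}$$

By (23), $h$ tends to the product of (20) and (24). That product is exactly (18). This proves Theorem 1. ∎

### 3.3 Consequences

**The conditions at the walls.** The true coefficients satisfy (5). Since they equal (14), we obtain

$$\frac{\partial}{\partial a}\,\frac{H\cdot W^{(k)}}{k-2}=\operatorname*{res}_{x=a}\big(Q^{(k)}-yW^{(k)}\big),\qquad k\ge3 .$$

For $\theta=1$ and $k=2h$, these are the consistency conditions of [1, Sec. 3].

**The Hermitian case.** For $q=0$, formula (8) shows inductively that the resolvents with $k+m\ge3$ are odd under $x\mapsto x^*$. For polynomial $V$, our $H$ is then the operator of [1], up to orientation and normalization.

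Near $D_i$, the primitive $P=\int_\infty^xW^{(k)}$ is an odd function plus $\frac12\int_{B_i}W^{(k)}$. We have $\oint VW^{(k)}=-\oint yP$ and $\oint_iy=-2S_i$. The periods in (14) therefore cancel, leaving

$$F_{2h}=\frac1{2h-2}\sum_e\operatorname*{res}_{x=e}\Big(W^{(2h)}(x)\int_e^xy\Big),\qquad h\ge2. \tag{25}$$

Every regular configuration is a limit of admissible ones with the same cuts and masses: approximate the analytic factor of $y$ on each cut by polynomials. By (6), the $F_k$ converge. Hence (14) determines $F_k$ for all analytic potentials by continuity, and (25) holds for them as written.

## 4. The term of order one

### 4.1 The formula

Define

$$\gamma_e=\lim_{x\to e}\frac{|y(x)|}{|x-e|^{\alpha_e}},\qquad \Delta=\prod_{e<e'}|e-e'|,\qquad \mathbb A_{il}=\oint_i\frac{x^{l-1}dx}{\sigma(x)}\quad(1\le i,l<n),$$

and put

$$\mathcal G=-\tfrac12\log|\det\mathbb A|-\tfrac18\log\Delta-\tfrac1{24}\sum_{\rm soft}\log\gamma_e-\tfrac18\sum_{\rm hard}\log\gamma_e .$$

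Up to a constant, $\mathcal G$ is the genus-one expression of [1].

Let $\eta$ be the signed measure on $D$ whose mass on $D_i$ is $\frac12\sum_{e\in D_i}\alpha_e$, and for which $2\int\log|x-x'|\,d\eta(x')+\log|M(x)|$ is constant on each cut. It is the stationary point, at these masses, of

$$\mathcal E=\iint\log|x-x'|\,d\eta\,d\eta+\int\log|M|\,d\eta .$$

Put

$$\mathcal K=\mathcal E+\tfrac12\sum_{e<e'}\alpha_e\alpha_{e'}\log|e-e'|-\tfrac5{24}\sum_{\rm soft}\log\gamma_e+\tfrac38\sum_{\rm hard}\log\gamma_e .$$

Formal counterparts of this term, without walls or for one cut, appear in [3, 4].

Finally, let $\chi(\theta)$ be the constant term in the large-$N$ expansion of $\sum_{j\le N}\log\Gamma(j\theta)$. Stirling's formula gives

$$\chi(\theta)=\theta\big(\tfrac1{12}-\zeta'(-1)\big)-\tfrac14\log2\pi+\frac{\gamma_{\rm Euler}}{12\theta}+\sum_{j\ge1}\Big(\mu(j\theta)-\frac1{12j\theta}\Big),$$

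where $\mu(x)=\log\Gamma(x)-(x-\frac12)\log x+x-\frac12\log2\pi$. In particular $\chi(1)=\zeta'(-1)$.

**Theorem 2.** *For every $\theta>0$ and every regular configuration, the term of order one in* (3) *is*

$$\theta F_2=\mathcal G+\Big(\theta+\frac1\theta-2\Big)\Big(\mathcal K+\frac{s-5t}{12}\log2\Big)+\frac{s+3t}2\,\chi(\theta)-\frac t2\log\theta+\frac n3\log2. \tag{26}$$

### 4.2 Integrating the variation

Write $W^{(1)}=q\omega$, and note that $\theta q^2=\theta+1/\theta-2$. By (6),

$$\theta\,\delta F_2=\oint v\,W^{(0)}(x,x)\,dx+\theta q^2\oint v\,(\omega^2+\omega')\,dx. \tag{27}$$

Under transport by $v$, we have $\delta e=v(e)$ and $\delta\log\gamma_e=-(1+\alpha_e)v'(e)$.

**The first integral.** The function $W^{(0)}(x,x)$ depends only on the endpoints. We use its known partial fraction expansion ([1, Sec. 4.1]; see also [18]):

$$W^{(0)}(x,x)=\sum_e\Big[\frac1{16(x-e)^2}-\frac{\partial_e\log\big(|\det\mathbb A|^{1/2}\Delta^{1/8}\big)}{x-e}\Big].$$

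The double pole contributes $v'(e)/16$. This is $-\frac1{24}\delta\log\gamma_e$ at a soft edge and $-\frac18\delta\log\gamma_e$ at a wall. The first integral is therefore $\delta\mathcal G$.

**The second integral.** The loop equation with $k=1$ says that $\sigma\cdot(\omega+y'/2y)$ is holomorphic near $D$. Also, $\omega$ has zero periods. Hence $\omega$ is the Stieltjes transform of $\eta-\frac12\sum_e\alpha_e\delta_e$, which also proves that $\eta$ exists.

With $\hat v(x,x')=(v(x)-v(x'))/(x-x')$, evaluation of residues gives

$$\oint v(\omega^2+\omega')=\iint\hat v\,d\eta\,d\eta-\int\Big(v'+\sum_e\alpha_e\hat v(x,e)\Big)d\eta+\frac12\sum_{e<e'}\alpha_e\alpha_{e'}\hat v(e,e')+\sum_e\Big(\frac{\alpha_e^2}4+\frac{\alpha_e}2\Big)v'(e).$$

By stationarity, we may compute $\delta\mathcal E$ by transporting $\eta$ along $v$. At a transported point, $\log|M|$ varies by $-v'-\sum_e\alpha_e\hat v(x,e)$. So the first two terms equal $\delta\mathcal E$.

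In the third term, $\hat v(e,e')=\delta\log|e-e'|$. The last coefficient is $5/16$ at a soft edge and $-3/16$ at a wall, which gives $-\frac5{24}\delta\log\gamma_e$ and $\frac38\delta\log\gamma_e$. The second integral is therefore $\delta\mathcal K$.

It follows that $\theta F_2-\mathcal G-\theta q^2\mathcal K$ depends only on $S$ and the edge pattern.

### 4.3 Fixing the constant

Separate the cuts as in Sec. 1.4, with distances $d_{ij}=|i-j|/\varepsilon$. The $\gamma_e$ do not change. The Vandermonde formula gives $|\det\mathbb A|\sim\prod_{i<j}d_{ij}^{-1}$, while $\Delta\sim\prod_i|D_i|\prod_{i<j}d_{ij}^4$. So $\mathcal G$ tends to the sum of its one-cut values.

Let $\eta_i=\eta(D_i)$. In $\mathcal K$, the quantity $\eta_i\eta_j\log d_{ij}$ has coefficient $2$ from the double integral, $-4$ from $\log|M|$, and $2$ from the sum over pairs of endpoints. So $\mathcal K$ also becomes additive. By (7), it remains to check (26) for one cut.

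Under $(V,S)\to(cV,cS)$, both sides of (26) change by $\frac{s+3t}{24}(\theta q^2-1)\log c$. We may therefore take $S=1$ and $\hbar=1/N$.

In the Selberg products, $\sum_{j<N}\log\Gamma(1+j\theta)$ has constant term $\chi-\frac12\log\theta$. In the expansion of $\sum_{j\le x-2}\log\Gamma(2+j\theta)$, the coefficient of $\log x$ is $(13\theta q^2-1)/12$. The denominator for two walls is the difference of this sum at $x=2N$ and $x=N$. For one cut with constant $M$, the measure $\eta$ is a multiple of the arcsine law. We obtain:

| $V$ | $D$ | $y^2$ | $\theta F_2$ | $\mathcal G$ | $\mathcal K$ |
|---|---|---|---|---|---|
| $x^2/2$ | $[-2,2]$ | $x^2-4$ | $\chi$ | $-\frac13\log2$ | $-\frac16\log2$ |
| $x$ | $[0,4]$ | $(x-4)/x$ | $2\chi-\frac12\log\theta$ | $-\frac13\log2$ | $\frac13\log2$ |
| $0$ | $[0,1]$ | $4/(x(x-1))$ | $3\chi-\log\theta-\frac{13\theta q^2-1}{12}\log2$ | $-\frac14\log2$ | $-\frac14\log2$ |

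Each row satisfies (26). This proves Theorem 2. ∎

## 5. Conclusion

Together with the known $F_0$ and $F_1$, formulas (14) and (26) give every coefficient of (3). No function of the occupation numbers or of the wall positions is left undetermined.

When the occupation numbers are free, [6, Theorem 1.5] expresses the integral through a theta function and the $S$-derivatives of the $F_k$. Our formulas make that expansion explicit as well. For $\beta=2$ they give the multiplicative constant of multi-cut Hankel determinants with hard edges, which extends the soft-edge constants of [8, 9].

The results concern real, off-critical configurations, and the series are asymptotic. Uniformity near a hard-to-soft transition or a closing gap is not addressed here.
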